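\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks,
            linkcolor=blue,
            anchorcolor=blue,
            citecolor=blue
            ]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\large \bf A short proof that the local $h$-polynomials of\\
edgewise subdivisions are real-rooted}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Leander and Zhang proved Athanasiadis' conjecture that the $r$th edgewise subdivision of a simplex has a real-rooted local $h$-polynomial. We give a short proof that needs no result on interlacing or compatible polynomials. We evaluate at a single non-real point and use only that a sector of angle less than $\pi$, with its vertex removed, is closed under addition.

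\medskip
\noindent \emph{AMS Classification 2020:} 26C10, 05E45, 05A15

\section{Introduction}

This note gives an elementary proof of the theorem of Leander \cite{Leander} and Zhang \cite{Zhang} on the zeros of the local $h$-polynomials of edgewise subdivisions.

We begin with the definitions. A simplicial complex $\Delta$ of dimension $d-1$ has \emph{$h$-polynomial} $h(\Delta,x)=\sum_{G\in\Delta}x^{|G|}(1-x)^{d-|G|}$. Suppose that $\Gamma$ is a simplicial subdivision of the simplex $2^V$, where $|V|=n$, and write $\Gamma_F$ for the part of $\Gamma$ that subdivides the face $F$. Stanley \cite{Stanley} attached to $\Gamma$ the \emph{local $h$-polynomial}
\begin{align*}
\ell_V(\Gamma,x)=\sum_{F\subseteq V}(-1)^{n-|F|}\,h(\Gamma_F,x).
\end{align*}

For the $r$th edgewise subdivision $(2^V)^{\langle r\rangle}$, this polynomial is known explicitly. Put ${\rm E}_r\big(\sum_j c_jx^j\big)=\sum_j c_{rj}x^j$. Then, by \cite[Theorem 1.1]{AthLocal},
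\begin{align}\label{eq:local}
\ell_V\big((2^V)^{\langle r\rangle},x\big)={\rm E}_r\big((x+x^2+\cdots+x^{r-1})^n\big).
\end{align}
As in \cite{Zhang}, we start from this formula. We prove the following statement, which answers a question of Athanasiadis \cite[Section 4]{AthSurvey}. As usual, the zero polynomial counts as real-rooted.

\begin{thm}[Leander, Zhang]\label{main-thm}
The polynomial $\ell_V\big((2^V)^{\langle r\rangle},x\big)$ is real-rooted for every finite set $V$ and every integer $r\ge1$.
\end{thm}

Both original proofs place \eqref{eq:local} in a family of $r$ polynomials and use induction on $n$. Zhang shows that the family is interlacing, by applying Br\"and\'en's characterization of the matrices that preserve interlacing \cite[Theorem 8.5]{Branden} to thirty types of $2\times2$ submatrix. Leander propagates two compatibility conditions on all pairs in the family, using a theorem of Chudnovsky and Seymour \cite{CS}. The later extension by Gustafsson and Solus \cite{GS} also relies on the theory of interlacing, as does Alexandersson's recent use of Leander's recurrence \cite{Alexandersson}.

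We keep this family and its recurrence, but follow only the arguments of its values at one point $z$ of the upper half-plane. The idea comes from a classical form of the Hermite--Biehler theorem (see \cite[Section 2]{Wagner}): for real-rooted $f$ and $g$ with positive leading coefficients, $g$ interlaces $f$ exactly when $\operatorname{Im}(f/g)\ge0$ on the upper half-plane. Thus Theorem \ref{key} below is a pointwise counterpart of the inductive step of Leander and Zhang. Neither direction of the criterion is needed in the proof, because all we want to know about the value at $z$ is that it is nonzero. Moreover, inequalities between arguments are transitive, while interlacing is not. It is therefore enough to compare neighbouring terms, and the inductive step has a single case.

\section{Proof of Theorem \ref{main-thm}}

We first show that sums of consecutive terms of a sequence turning slowly around the origin form a sequence of the same kind. We then obtain the value of \eqref{eq:local} at a non-real point by taking such sums repeatedly.

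An \emph{argument} of a complex number $u\ne0$ is any real $\alpha$ with $u=|u|e^{i\alpha}$. Our only tool is the following familiar fact (compare \cite[\S1]{Marden}).

\begin{lem}\label{sector}
Let $I$ be a closed interval of length less than $\pi$. A nonempty sum of nonzero complex numbers with arguments in $I$ is nonzero and has exactly one argument in $I$.
\end{lem}

\begin{proof}
After a rotation, $I=[-\delta,\delta]$ with $0\le\delta<\pi/2$. The numbers in question are then those with $\operatorname{Re}u>0$ and $|\operatorname{Im}u|\le(\tan\delta)\operatorname{Re}u$, and addition preserves these conditions. Uniqueness holds because distinct arguments of a number differ by at least $2\pi$.
\end{proof}

Fix an integer $r\ge3$ and a complex number $z\neq 0$ with argument $\theta\in(0,\pi)$. Call a sequence $(a_k)_{k\ge0}$ a \emph{spiral} if its terms are nonzero and have arguments $\alpha_k$ such that, for all $k\ge0$,
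\begin{align*}
a_{k+r}=za_k,\qquad \alpha_{k+r}=\alpha_k+\theta,\qquad \alpha_k\le\alpha_{k+1}.
\end{align*}
In the next proof we compare two sums through their common part. Fisk uses a similar device for interlacing polynomials \cite[Proposition 3.72]{Fisk}; see also \cite[Proposition 2.2]{Jochemko}.

\begin{thm}\label{key}
If $(a_k)$ is a spiral, then the sums $b_k=a_{k+1}+\cdots+a_{k+r-1}$ also form a spiral.
\end{thm}

\begin{proof}
The interval $I_k=[\alpha_{k+1},\alpha_{k+r-1}]$ has length at most $\theta<\pi$. By Lemma \ref{sector}, $b_k$ is nonzero and has a unique argument $\beta_k\in I_k$. Since $b_{k+r}=zb_k$ and $I_{k+r}=I_k+\theta$, we have $\beta_{k+r}=\beta_k+\theta$.

Likewise, $c=a_{k+2}+\cdots+a_{k+r-1}$ is nonzero and has an argument $\gamma\in[\alpha_{k+2},\alpha_{k+r-1}]$. Now
\begin{align*}
b_k=a_{k+1}+c\qquad\text{and}\qquad b_{k+1}=c+a_{k+r}.
\end{align*}
By Lemma \ref{sector}, $b_k$ has an argument in $[\alpha_{k+1},\gamma]\subseteq I_k$, and $b_{k+1}$ has one in $[\gamma,\alpha_{k+r}]\subseteq I_{k+1}$. Hence $\beta_k\le\gamma\le\beta_{k+1}$.
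\end{proof}

For $n,k\ge0$, let
\begin{align*}
P_{n,k}(x)={\rm E}_r\big(x^k(x+x^2+\cdots+x^{r-1})^n\big).
\end{align*}
As ${\rm E}_r$ is linear and ${\rm E}_r(x^rf)=x\,{\rm E}_r(f)$, we have
\begin{align}\label{eq:rec}
P_{n,k+r}=xP_{n,k},\qquad P_{n+1,k}=P_{n,k+1}+\cdots+P_{n,k+r-1}.
\end{align}
For $0\le k<r$ these are the polynomials of \cite{Leander} and, up to order and powers of $x$, those of \cite{Zhang}.

\begin{cor}\label{cor}
For every $n\ge2$, the sequence $(P_{n,k}(z))_{k\ge0}$ is a spiral.
\end{cor}

\begin{proof}
By \eqref{eq:rec} and Theorem \ref{key}, it suffices to treat $n=2$. We have $P_{1,0}=0$ and $P_{1,1}=\cdots=P_{1,r-1}=x$, so \eqref{eq:rec} gives $P_{2,0}(z)=(r-1)z$ and
\begin{align*}
P_{2,k}(z)=(r-1-k)z+(k-1)z^2\qquad(1\le k\le r-1).
\end{align*}
The displayed points lie in order on the segment from $(r-2)z$ to $(r-2)z^2$. This segment misses the origin, and the argument increases along it from $\theta$ to $2\theta$. So the first $r$ terms are nonzero, with arguments $\theta=\alpha_0\le\alpha_1\le\cdots\le\alpha_{r-1}=2\theta$. Since $P_{2,k+r}(z)=zP_{2,k}(z)$, the rule $\alpha_{k+r}=\alpha_k+\theta$ extends these to nondecreasing arguments for the whole sequence.
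\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
If $r\le2$ or $n\le1$, then \eqref{eq:local} is zero or a monomial. Otherwise it is $P_{n,0}$, and Corollary \ref{cor} shows that $P_{n,0}(z)\ne0$ whenever $\operatorname{Im}z>0$. The coefficients of $P_{n,0}$ are real, so it has no zero with $\operatorname{Im}z<0$ either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandersson}
P. Alexandersson, Real-rootedness and interlacing for parking functions and Chow polynomials, arXiv:2609.05131 (2026).

\bibitem{AthSurvey}
C. A. Athanasiadis, A survey of subdivisions and local $h$-vectors, in \emph{The Mathematical Legacy of Richard P. Stanley}, Amer. Math. Soc., 2016; arXiv:1403.7144.

\bibitem{AthLocal}
C. A. Athanasiadis, The local $h$-polynomial of the edgewise subdivision of the simplex, \emph{Bull. Hellenic Math. Soc.} 60 (2016), 11--19; arXiv:1609.06646.

\bibitem{Branden}
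P. Br\"and\'en, Unimodality, log-concavity, real-rootedness and beyond, in \emph{Handbook of Enumerative Combinatorics}, CRC Press, 2015, 437--483.

\bibitem{CS}
M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph, \emph{J. Combin. Theory Ser. B} 97 (2007), 350--357.

\bibitem{Fisk}
S. Fisk, Polynomials, roots, and interlacing, arXiv:math/0612833 (2006).

\bibitem{GS}
N. Gustafsson and L. Solus, Derangements, Ehrhart theory, and local $h$-polynomials, \emph{Adv. Math.} 369 (2020), 107169.

\bibitem{Jochemko}
K. Jochemko, On the real-rootedness of the Veronese construction for rational formal power series, \emph{Int. Math. Res. Not.} (2018), 4780--4798; arXiv:1602.09139.

\bibitem{Leander}
M. Leander, Compatible polynomials and edgewise subdivisions, arXiv:1605.05287 (2016).

\bibitem{Marden}
M. Marden, \emph{Geometry of Polynomials}, 2nd ed., Amer. Math. Soc., 1966.

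\bibitem{Stanley}
R. P. Stanley, Subdivisions and local $h$-vectors, \emph{J. Amer. Math. Soc.} 5 (1992), 805--851.

\bibitem{Wagner}
D. G. Wagner, Multivariate stable polynomials: theory and applications, \emph{Bull. Amer. Math. Soc.} 48 (2011), 53--84.

\bibitem{Zhang}
P. B. Zhang, On the real-rootedness of the local $h$-polynomials of edgewise subdivisions, \emph{Electron. J. Combin.} 26 (2019), Paper 1.52; arXiv:1605.02298.

\end{thebibliography}

\end{document}
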